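\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\An{\mathbb A}
\def\ve{\varepsilon}
\def\om{\omega}
\def\si{\sigma}
\def\z{\zeta}
\def\la{\lambda}
\def\bp{\noindent{\sc Proof: }}
\def\ep{\hfill$\Box$\vskip 5pt\par}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{An Abhyankar--Moh Theorem for Hyperbolic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bordered curve in $\C^2$ has a collar if one of the coordinates is an unbranched covering near its boundary. We show that once the conformal width of the collar exceeds an absolute constant, the curve obeys the Abhyankar--Moh formula for algebraic curves with one place at infinity. Shears then lower the degree of the coordinate to at most $\max(1,4g)$, where $g$ is the arithmetic genus. We deduce that most Riemann surfaces with a small hole, and many petals with two crossings, have no realization in $\C^2$ with a wide collar, whatever the degree or growth of the coordinates.
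\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $S$ be a Riemann surface, and let $A$ be a closed subalgebra of finite codimension in $O(S)$. In the language of Agler and M\raise.5ex\hbox{c}Carthy \cite{am07}, a map $h:S\to\C^n$ that is one-to-one and non-singular off a finite set {\em holizes} $A$ if $A$ is the algebra $A_h$ of pull-backs of holomorphic functions on the curve $h(S)$. When $S$ is the unit disk $\D$, the curve is called a {\em petal}. The main problem left open in \cite{am07} is to find the least possible $n$. Two examples show what is at stake when $n=2$.

\begin{example}\label{ex1}{\rm
Take four distinct points $a_1,b_1,a_2,b_2$ in $\C$, and for small $t>0$ let
\[
A_t=\{f\in O(\D): f(ta_1)=f(tb_1),\ f(ta_2)=f(tb_2)\}.
\]
The corresponding petal has two ordinary crossings, so it is locally planar. It is asked in \cite{am07} whether every locally planar petal can be holized by a pair of functions, and whether such a pair can be replaced by Blaschke products. The algebras $A_t$ are among the first test cases.
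}\end{example}

\begin{example}\label{ex2}{\rm
Let $X$ be a compact Riemann surface of genus at least $2$, and remove a point $p$, or a small disk around it. Does what remains embed in $\C^2$? The Forster--Bell--Narasimhan conjecture says that it does. If a compact bordered surface embeds, then its interior embeds properly \cite{fw09}, but in general no embedding is known when the hole is small; see \cite{af24}.
}\end{example}

In both examples it is easy to rule out algebraic solutions with a single pole, for generic data. The difficulty is that holomorphic solutions obey no a priori bound. Composing with automorphisms of $\C^2$ makes the degrees of the coordinates as large as one likes, so normal family arguments are not available. For polynomials, the theory of Abhyankar and Moh \cite{abm73,abm75} and Suzuki \cite{su74} shows how to undo such compositions. Our purpose is to prove a version of that theory for bordered curves, with constants that do not depend on the degree.

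\begin{definition}\label{defc}
Let $S$ be connected, and let $h=(x,y):S\to\C^2$ be holomorphic. Suppose that the set $E$ of points at which $dh=0$, or which $h$ identifies with another point, is finite. We say $h$ is {\em collared}, of degree $N$ and width $w$, if

\noindent (i) $x$ is a proper map of degree $N$ onto a disk $\{|x|<R\}$;

\noindent (ii) the set $\{Re^{-Nw}<|x|<R\}\subset S$ is connected, and contains no point of $E$ and no critical point of $x$.

\noindent The set in (ii) is the {\em collar}, and its complement is the {\em core}. The {\em arithmetic genus} of $h$ is $g={\rm genus}(S)+\dim O(S)/A_h$.
\end{definition}

The collar is conformally the annulus $\{1<|\z|<e^w\}$. The size of $y$ is not restricted, and neither is $N$. For instance, the definition applies, with $w=\log\frac1{2\rho}$, when $x$ is any finite Blaschke product whose zeroes, together with $E$, lie in $\{|z|\le\rho\}$, $\rho<\frac12$.

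Our principal result is the following.

\medskip
{\bf Theorem~\ref{thmred}} {\em There is an absolute constant $w_0$ with the following property. Let $h$ be collared, of width at least $w_0$ and arithmetic genus $g$. Then finitely many substitutions
\[
(x,y)\ \mapsto\ \big((y-c(x))e^{-Q(x)},\ x\big)
\]
turn $h$ into a collared map of degree at most $\max(1,4g)$, on a domain that contains the core of $h$.}
\medskip

When $g=0$, this says that an embedded disk with a wide collar can be sheared into a graph, which is the analogue of the Abhyankar--Moh--Suzuki theorem. When $g>0$ it supplies the missing compactness, and we obtain two obstructions.

\medskip
{\bf Corollary~\ref{corsurf}} {\em Let $X$ be a compact Riemann surface of genus at least $2$. For all but finitely many $p\in X$ there is a compact set $K\subset X\setminus\{p\}$ such that no domain in $X\setminus\{p\}$ has a collared embedding in $\C^2$ of width at least $w_0$ whose core contains $K$.}

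\medskip
{\bf Corollary~\ref{corpetal}} {\em There is an absolute constant $\rho_0>0$ with the following property. If $a_1+b_1\ne a_2+b_2$ and $t$ is small, then $A_t$ is not holized by any pair $(B,y)$ in which $B$ is a finite Blaschke product with all its zeroes in $\{|z|\le\rho_0\}$.}
\medskip

Corollary~\ref{corsurf} excludes coordinates of arbitrarily rapid growth. If $f$ is meromorphic on $X$ with a pole only at $p$, then a sufficiently lacunary series $x=\sum (f/R_j)^{k_j}$ has wide collars arbitrarily close to $p$, however large the $k_j$ are. No second function can complete such an $x$ to an embedding.

We do not settle the questions in Examples~\ref{ex1} and \ref{ex2}, because an arbitrary holization need not have a wide collar. We answer them, in the negative, for those that do. In the positive direction, we show in Section~\ref{seccusp} that every cusp with one Puiseux pair can be holized by two functions. For cusps of multiplicity two this was proved in \cite{am09}.

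The closest earlier work is of two kinds. The formula in Theorem~\ref{thmam}, and the idea of proving it with approximate roots, are due in the polynomial case to Abhyankar and Moh. Weierstrass polynomials over annuli of large modulus were studied by Gorin and Lin \cite{gl69}, by Zjuzin, and by J\"oricke \cite{jo12}, where Zjuzin's work is described. Our Section~\ref{secclus} is an elementary, quantitative counterpart of the reducibility of braids that follows from \cite{jo12} and Penner's entropy bound \cite{pe91}. Genus inequalities for analytic satellite knots appear in \cite{jo15}. What is new here is that approximate roots can be controlled on an annulus of fixed width, uniformly in the degree (Section~\ref{secroot}), and that the total width lost in lowering the degree is bounded (Section~\ref{seclow}).

\section{Clusters}\label{secclus}

In Sections~\ref{secclus}--\ref{seclow}, $h=(x,y)$ is collared, of degree $N\ge2$, width $2L$ and arithmetic genus $g$. Write $\An(L)=\{e^{-L}<|\z|<e^L\}$. After multiplying $x$ by a constant, we can identify the collar with $\An(L)$ in such a way that $x=\z^N$. A prime denotes differentiation with respect to $\log\z$.

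Put $\ve=60/L$. The letter $C$, and the constants implied by $O(\cdot)$, are absolute. We shall assume, finitely many times, that $\ve$ is smaller than some absolute constant. We let $L_0$ be a number such that all these assumptions hold when $L\ge L_0$.

Let $\mu_N$ be the group of $N^{\rm th}$ roots of unity, and for $\om\in\mu_N$ let
\[
d_\om(\z)=y(\om\z)-y(\z).
\]
If $\om\ne1$ this function has no zeroes. Let $\ell_\om$ be its winding number on the unit circle $\T$, and let $s_\om$ be the mean of $\log|d_\om|$ over $\T$. Finally, let
\[
F(x,v)=\prod_{x(P)=x}\big(v-y(P)\big),
\]
which is a monic polynomial in $v$ whose coefficients are holomorphic on the disk $x(S)$.

\begin{lemma}\label{lemsum}
$\sum_{\om\ne1}\ell_\om=N+2g-1$.
\end{lemma}
\bp
The sum is the number of zeroes of $F_v\circ h$. By the Riemann--Hurwitz formula, $dx$ has $N+2\,{\rm genus}(S)-1$ zeroes. The form $dx/(F_v\circ h)$ has no zeroes, and its polar divisor is the conductor, which for a plane curve has degree $2\dim O(S)/A_h$ \cite[Ch.~IV]{se88}.
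\ep

We use Landau's theorem in the following form \cite{he79}: if $f$ is holomorphic and omits $0$ and $1$ on a disk of radius $\rho$, then at the center
\begin{equation}\label{eqlandau}
|f'/f|\ \le\ \frac9\rho\,\big(1+\big|\log|f|\big|\big).
\end{equation}

\begin{lemma}\label{lemratio}
Let $\om,\si\ne1$, and let $D=s_\si-s_\om$.

\noindent (i) Each of $|(\log d_\si/d_\om)'|$, $\big|\log|d_\si/d_\om|-D\big|$ and $|\ell_\si-\ell_\om|$ is at most $\ve(1+|D|)$ on $\T$.

\noindent (ii) If $D\ge10$ and $\z\in\T$, then both $|d_\om(\z)|$ and $|d_\om(\si\z)|$ are at most $e^{-0.9D}|d_\si(\z)|$. Moreover $\si\om\ne1$ and $|s_{\si\om}-s_\si|<1$.
\end{lemma}
\bp
(i) We may assume $\om\ne\si$. Then $d_\si/d_\om$ omits $0$ and $1$. Let $u$ be the logarithm of its modulus. By (\ref{eqlandau}), $\log(1+|u|)$ has Lipschitz constant $9/L$ on $\T$. As $u$ takes the value $D$ somewhere on $\T$, we get $1+|u|\le2(1+|D|)$. Now (\ref{eqlandau}) bounds the logarithmic derivative by $18(1+|D|)/L$, and the other two estimates follow by integration.

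(ii) The first bound follows from (i). So does the second, since $d_\si(\z)=-d_{\si^{-1}}(\si\z)$ and hence $s_{\si^{-1}}=s_\si$. For the last assertion, use $d_{\si\om}(\z)=d_\si(\z)+d_\om(\si\z)$.
\ep

List the $\om\ne1$ in decreasing order of $s_\om$, and break the list wherever two consecutive values differ by more than $10$. Call the resulting blocks $B_1,\dots,B_\kappa$. By Lemma~\ref{lemratio}(i), $\ell_\om$ has a constant value $m_k$ on $B_k$. Let $t_k$ and $t_k^-$ be the largest and smallest values of $s_\om$ on $B_k$, and choose $\om_k\in B_k$ with $s_{\om_k}=t_k$. Put
\[
H_k=\{1\}\cup B_{k+1}\cup\dots\cup B_\kappa,\qquad N_k=|H_k|,\qquad n_k=N_{k-1}/N_k,
\]
so that $N_0=N$ and $N_\kappa=1$. Let $\nu(t)=1+\#\{\om\ne1:s_\om\le t\}$.

\begin{lemma}\label{lemgroup}
Each $H_k$ is a subgroup of $\mu_N$. Moreover
\begin{equation}\label{eqnu}
\int_{t_k^-}^{t_k}\nu(t)\,dt\le CN_{k-1},\qquad t_k-t_k^-\le Cn_k .
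\end{equation}
\end{lemma}
\bp
By Lemma~\ref{lemratio}(ii), multiplication by an element of $H_k$ maps the complement of $H_k$ into itself. So it also preserves $H_k$.

Suppose $t_k^-\le t\le t_k-10$. There is some $\si\in B_k$ with $t+10\le s_\si\le t+20$. By Lemma~\ref{lemratio}(ii), multiplication by $\si$ carries the roots counted by $\nu(t)$ to roots $\om$ with $t+9<s_\om<t+21$. Hence $\nu(t+21)\ge2\nu(t)$. Since $\nu(t_k)=N_{k-1}$, iteration gives
\[
N_k\ \le\ \nu(t)\ \le\ 2N_{k-1}\,2^{-(t_k-t)/21},\qquad t_k^-\le t\le t_k,
\]
and this implies (\ref{eqnu}).
\ep

So each fiber of $x$ over $\T$ splits into nested clusters, indexed by the cosets of the groups $H_k$. The next lemma says that each cluster is close to a regular polygon. Let
\[
c_k(\z)=\frac1{N_k}\sum_{\si\in H_k}y(\si\z),\qquad Y_k=y-c_{k-1}.
\]

\begin{lemma}\label{lempoly}
Let $1\le k\le\kappa$ and $\si\in H_{k-1}$. On $\T$ we have:

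\noindent (i) $|d_\si|\le3|Y_k|$, and $(\log Y_k/d_{\om_k})'=O(\ve)$;

\noindent (ii) $Y_k=\z^{m_k}e^{\phi}$, where $\phi(\si\z)-\phi(\z)=O(\ve)$.

\noindent Furthermore $N_k$ divides $m_k$, and $N_{k-1}$ does not.
\end{lemma}
\bp
For $\si\in H_{k-1}$, define
\begin{equation}\label{eqz}
z_\si(\z)=\frac{Y_k(\si\z)}{d_{\om_k}(\z)}
=\frac{d_\si}{d_{\om_k}}-\frac1{N_{k-1}}\sum_{\om\in H_{k-1}}\frac{d_\om}{d_{\om_k}} .
\end{equation}
If $D=t_k-s_\om\geq 0$, then on $\T$ the quotient $d_\om/d_{\om_k}$ is $O(e^{-0.9D})$, and its derivative is $O(\ve(1+D)e^{-0.9D})$. Therefore $z_\si=O(1)$ and $z_\si'=O(\ve)$. Also $z_{\om_k}-z_1=1$, so $\max_\si|z_\si|\ge\frac12$.

It follows that $|z_1|/\max_\si|z_\si|$ varies by $O(\ve)$ on $\T$. It equals $1$ where $|Y_k|$ attains its maximum, so it is $1-O(\ve)$ everywhere. Applying this at $\z$ and at $\si\z$, we get $|Y_k(\si\z)|=(1+O(\ve))|Y_k(\z)|$. In particular all the $|z_\si|$ are at least $\frac13$. This proves (i), and shows that $Y_k$ has winding number $m_k$.

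The function $\phi(\si\z)-\phi(\z)$ has mean zero, and its derivative is $(\log z_\si/z_1)'=O(\ve)$. This proves (ii).

Thus $Y_k(\si\z)=\si^{m_k}Y_k(\z)(1+O(\ve))$. These numbers sum to zero over $H_{k-1}$, so the character $\si\mapsto\si^{m_k}$ is not trivial on $H_{k-1}$. If $\si\in H_k$, then $|d_\si|\le3e^{-9}|Y_k|$, so $|\si^{m_k}-1|<\frac12$. A character with this property is trivial.
\ep

\section{Approximate roots}\label{secroot}

Let $T_0=0$, and define
\[
\delta_k=T_{k-1}+m_k,\qquad T_k=T_{k-1}+(n_k-1)\delta_k .
\]
By induction, using the last assertion of Lemma~\ref{lempoly},
\begin{equation}\label{eqT}
N_kT_k=\sum_{\om\notin H_k}\ell_\om,\qquad N_k\mid T_k,\qquad N_k\mid\delta_k,\qquad N_{k-1}\nmid\delta_k .
\end{equation}
Also, for $i<j$,
\begin{equation}\label{eqm}
m_i-m_j=\delta_i-\delta_j+\sum_{a=i}^{j-1}(n_a-1)\delta_a .
\end{equation}
The function $c_0$ is the mean of $y$ over the fibers of $x$, so it is a holomorphic function $c(x)$ on the whole disk. Thus $Y_1=y-c(x)$ is holomorphic on $S$, and $\delta_1=m_1$ is the number of its zeroes inside $\T$.

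\begin{theorem}\label{thmam}
Suppose $L\ge L_0$. Then every $\delta_k$ is a positive multiple of $N_k$, and
\begin{equation}\label{eqam}
\sum_{k=1}^\kappa(n_k-1)\,\delta_k=N+2g-1 .
\end{equation}
\end{theorem}
\bp
Formula (\ref{eqam}) follows from (\ref{eqT}) and Lemma~\ref{lemsum}. No $\delta_k$ is zero, and $\delta_1\ge0$. So suppose that $\delta_1,\dots,\delta_k>0$ and $\delta_{k+1}<0$. We shall construct a holomorphic function on $S$ with winding number $\delta_{k+1}$ on $\T$, which the argument principle forbids.

\medskip
(a) {\em The $H_k$-clusters are far apart.} For $i\le k$, let $M_i=\sum_{a=i}^kn_a\delta_a$. Then $M_i\ge n_iN_i=N_{i-1}$, and (\ref{eqm}) gives $m_i-m_{k+1}\ge M_i/2$. For $\si\notin H_k$, put $D_\si=s_\si-t_{k+1}$. By Lemma~\ref{lemratio}(i),
\begin{equation}\label{eqD}
D_\si\ \ge\ \frac{M_i}{3\ve}\ \ge\ \frac{N_{i-1}}{3\ve},\qquad \si\in B_i .
\end{equation}
Since $|B_i|\le N_{i-1}$, and the $N_{i-1}$ are distinct positive integers,
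\begin{equation}\label{eqsmall}
\sum_{\si\notin H_k}e^{-D_\si/2}=O(\ve).
\end{equation}

\medskip
(b) {\em Comparison of different clusters.} On $\T$, let
\[
W=N_k\log|Y_{k+1}|+\sum_{\om\notin H_k}\log|d_\om| .
\]
We claim that every non-trivial coset of $H_k$ has a representative $\si$ with
\begin{equation}\label{eqW}
|W(\si\z)-W(\z)|\le C\ve D_\si,\qquad \z\in\T .
\end{equation}

Let the coset lie in $B_i$. As $H_a=\mu_{N_a}$, it has a representative $\si=\si_i\si_{i+1}\cdots\si_k$ with $\si_a\in H_{a-1}$ and $0\le\arg\si_a<2\pi/N_a$. We estimate the change in $W$ when an arbitrary $\z\in\T$ is replaced by $\si_a\z$. Write $W=W_1+W_2+W_3$, where
\begin{gather*}
W_1=\sum_{\om\notin H_{a-1}}\log|d_\om|,\qquad W_2=N_{a-1}\log|Y_a|,\\
W_3=\sum_{\om\in H_{a-1}\setminus H_k}\log\Big|\frac{d_\om}{Y_a}\Big|+N_k\log\Big|\frac{Y_{k+1}}{Y_a}\Big| .
\end{gather*}

Reindexing gives $W_1(\si_a\z)=\sum_{\om\notin H_{a-1}}\log|d_\om(\z)-d_{\si_a}(\z)|$. So $W_1$ changes by at most
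\[
C\sum_{\om\notin H_{a-1}}e^{-0.9(s_\om-t_a)} .
\]
Each such $\om$ lies in some $B_j$ with $j<a$, and (\ref{eqm}) gives $m_j-m_a\ge N_{j-1}-\delta_a$. If $N_{j-1}\ge2\delta_a$, then $1+s_\om-t_a\ge N_{j-1}/2\ve$, so these blocks contribute $O(1)$ altogether. The remaining blocks lie in one group of order less than $2\delta_a$. Therefore $W_1$ changes by $O(\delta_a)$.

By Lemma~\ref{lempoly}(ii), $W_2$ changes by $O(\ve N_{a-1})$, which is $O(n_a\delta_a)$.

By Lemmas~\ref{lemratio}(i) and \ref{lempoly}(i), the derivative of $W_3$ along $\T$ is at most
\[
C\ve\Big[\sum_{\om\in H_{a-1}\setminus H_k}(1+t_a-s_\om)+N_k(1+t_a-t_{k+1})\Big]
=C\ve\Big[N_{a-1}+\int_{t_{k+1}}^{t_a}\nu\Big],
\]
and the arc from $\z$ to $\si_a\z$ has length less than $2\pi/N_a$.

Adding these estimates over $a$, we get
\[
|W(\si\z)-W(\z)|\le CM_i+C\ve\sum_{a=i}^k\frac1{N_a}\int_{t_{k+1}}^{t_a}\nu .
\]
Now $\sum_{a\le j}1/N_a\le2/N_j$, and $\nu=N_j$ on $[t_{j+1},t_j^-)$. So by (\ref{eqnu}) the last sum is at most
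\[
\sum_{j=i}^k\frac2{N_j}\int_{t_{j+1}}^{t_j}\nu\ \le\ 2(t_i-t_{k+1})+C\sum_{j=i}^kn_j\ \le\ 2D_\si+CM_i .
\]
Since $M_i\le3\ve D_\si$ by (\ref{eqD}), this proves (\ref{eqW}).

\medskip
(c) {\em The approximate root.} Expand $F^{1/N_k}=v^{N/N_k}(1+O(1/v))$ at $v=\infty$, and let $G(x,v)$ be the polynomial part. Its coefficients are polynomials in those of $F$, so $G\circ h$ is holomorphic on $S$.

Fix $\z\in\T$, and let $\si$ run over $1$ and the representatives chosen in (b). Let $r_\si=\max_{\eta\in H_k}|d_\eta(\si\z)|$, and let $\Delta_\si$ be the closed disk with center $y(\si\z)$ and radius $2r_\si$. These disks are disjoint by Lemma~\ref{lemratio}(ii), and $r_\si\le3|Y_{k+1}(\si\z)|$ by Lemma~\ref{lempoly}. Outside them, $F^{1/N_k}=\prod_\si f_\si$, where
\[
f_\si(v)=\Big(\prod_{\eta\in H_k}\big(v-y(\si\eta\z)\big)\Big)^{1/N_k}=v-c_k(\si\z)+O(1/v)
\]
is holomorphic for $|v-y(\si\z)|>r_\si$.

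The product $U_\si=\prod_{\tau\ne\si}f_\tau$ is holomorphic on $\Delta_\si$. Its value $u_\si$ at the center satisfies
\begin{equation}\label{equ}
u_\si^{N_k}=\prod_{\om\notin H_k}\big(-d_\om(\si\z)\big).
\end{equation}
As $r_\si\le e^{-0.9D_\om}|d_\om(\si\z)|$ for $\om\notin H_k$, it follows from (\ref{eqsmall}) that $U_\si=u_\si(1+O(\ve))$ on $\Delta_\si$. On $\partial\Delta_\si$ we have $|f_\si|\le3r_\si$, and so $|f_\si U_\si|\le Ce^{W(\si\z)/N_k}$.

By Cauchy's formula,
\[
G(h(\z))=\sum_\si\frac1{2\pi i}\int_{\partial\Delta_\si}\frac{f_\si(v)U_\si(v)}{v-y(\z)}\,dv .
\]
The term with $\si=1$ is
\[
u_1\big(y(\z)-c_k(\z)+O(\ve r_1)\big)=u_1Y_{k+1}(\z)\,(1+O(\ve)),
\]
and $|u_1Y_{k+1}(\z)|=e^{W(\z)/N_k}$. By Lemma~\ref{lemratio}(ii) and (\ref{eqW}), a term with $\si\ne1$ has modulus at most
\[
C\,\frac{r_\si}{|d_\si(\z)|}\,e^{W(\si\z)/N_k}\ \le\ Ce^{-0.9D_\si+C\ve D_\si}\,e^{W(\z)/N_k}.
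\]
So (\ref{eqsmall}) gives $G\circ h=u_1Y_{k+1}(1+O(\ve))$ on $\T$.

The number $u_1$ is a continuous function of $\z\in\T$, and by (\ref{equ}) and (\ref{eqT}) its winding number is $T_k$. Hence $G\circ h$ has winding number $T_k+m_{k+1}=\delta_{k+1}$, which is the desired contradiction.
\ep

From now on we write $m=m_1$ and $Y=Y_1$.

\begin{cor}\label{cordiv}
Suppose $L\ge L_0$. Then $1\le m\le N+2g-1$, and $N$ does not divide $m$. If $N>4g$, then $m=N_1$, so $m$ is a proper divisor of $N$.
\end{cor}
\bp
Only the last assertion needs proof. We have $(n_k-1)\delta_k\ge N_{k-1}-N_k$ for every $k$, so (\ref{eqam}) gives $(n_1-1)(m-N_1)\le2g$. If $m\ne N_1$, then $m\ge2N_1$, and so $N/2\le N-N_1\le2g$.
\ep

\section{Lowering the degree}\label{seclow}

We want to use $Y$, suitably normalized, as a new first coordinate. This uses up part of the collar. The number of steps can be of the order of $\log N$, so the losses must be summable. The quantity to control is the margin $\la$ in the statement
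\begin{equation}\label{eqstar}
Y=\z^me^\phi\ \ \text{and}\ \ |\phi(\si\z)-\phi(\z)|\le\tfrac1{100}\ \ \text{on }\An(L-\la),\ \text{for all }\si\in\mu_N .
\end{equation}

\begin{lemma}\label{lemmargin}
Let $L\ge L_0+1$. Then (\ref{eqstar}) holds with $\la=L_0$. If $N\ge8g$, it holds with $\la=\min(L_0,C_1m^{-1/10})$, for any sufficiently large absolute constant $C_1$.
\end{lemma}
\bp
Any concentric subannulus of $\An(L)$ is the collar of a restriction of $h$, with the same $Y$ and $g$. The first assertion follows by applying Lemma~\ref{lempoly} to the subannuli of width $2L_0$. In the same way, it is enough to prove the second when $L=L_0+1$. We may assume $\la=C_1m^{-1/10}<L_0$, so that $m$ is large.

By Corollary~\ref{cordiv}, $H_1=\mu_m$. By (\ref{eqam}), $\delta_2\le m+2g-1$, so (\ref{eqm}) gives
\[
m_1-m_2=N-\delta_2\ge N/4\ge m/2 .
\]
Lemma~\ref{lemratio} now shows that $t_1-t_2\ge2m$, and hence that $|d_\eta|\le3e^{-m}|Y|$ on $\T$ for $\eta\in\mu_m$.

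Put $\phi_\si(\z)=\phi(\si\z)-\phi(\z)$. We have just seen that $\phi_\eta=O(e^{-m})$ on $\T$ for $\eta\in\mu_m$. For any $\si\in\mu_N$,
\[
\phi_\si(\eta\z)-\phi_\si(\z)=\phi_\eta(\si\z)-\phi_\eta(\z),
\]
so on $\T$ the function $\phi_\si$ is within $O(e^{-m})$ of its average over $\mu_m$. This average is bounded by $1$ on $\An(1)$, and its Laurent series contains only powers $\z^{jm}$ with $j\ne0$. Hence $\phi_\si=O(e^{-m})$ on $\T$.

Let $z_\si$ be given by (\ref{eqz}) with $k=1$. These functions are holomorphic on all of $\An(L)$. On $\T$ they are $O(1)$ and satisfy $z_\si=\si^mz_1+O(e^{-m})$ and $z_{\om_1}-z_1=1$. So, with $\alpha=1/(\om_1^m-1)$, we have $\frac12\le|\alpha|\le C$ and
\[
z_\si-\alpha\si^m=O(e^{-m})\quad\text{on }\T .
\]
Integrating (\ref{eqlandau}) along rays from $\T$ gives $\log^+|d_\om/d_{\om_1}|\le C\la^{-9}$ on $\An(L-\la/2)$. The same kind of bound therefore holds for $\log^+|z_\si-\alpha\si^m|$. By the three circles theorem, on $\An(L-\la)$,
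\[
\log|z_\si-\alpha\si^m|\ \le\ -\frac{m\la}{2L}+C\la^{-9}\ =\ \la^{-9}\Big(C-\frac{C_1^{10}}{2L}\Big).
\]
This is less than $-10$ if $C_1$ is large. Since $Y(\si\z)/Y(\z)=z_\si/z_1$, we obtain (\ref{eqstar}).
\ep

\begin{lemma}\label{lemstep}
Suppose that (\ref{eqstar}) holds, and that
\begin{equation}\label{eqla}
L>5\la,\qquad m\la\ge1,\qquad me^{-N\la}\le\tfrac1{100}.
\end{equation}
Then there is a holomorphic function $Q$ on $\{|x|<e^{N(L-\la)}\}$ such that $x_1=(y-c(x))e^{-Q(x)}$ satisfies
\begin{equation}\label{eqx1}
\big|\log|x_1|-m\log|\z|\big|\le\tfrac1{10}\quad\text{on }\An(L-2\la).
\end{equation}
On a subdomain of $S$ containing $\{|x|<e^{N(L-5\la)}\}$, the map $(x_1,x)$ is collared, of degree $m$, width $2(L-4\la)$ and arithmetic genus $g$. Its core contains the core of $h$.
\end{lemma}
\bp
The product of $Y$ over a fiber of $x$ is a holomorphic function of $x$. On $\An(L-\la)$ it equals $\pm Y^N\exp\sum_\si\phi_\si$. So on $\{|x|<e^{N(L-\la)}\}$ it can be written as $e^{NQ(x)}\prod_{j=1}^m(x-\xi_j)$, with $|\xi_j|\le e^{-N(L-\la)}$. Then
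\[
x_1^N=\pm\,\z^{mN}\prod_{j=1}^m(1-\xi_j/x)\ \exp\Big(-\sum_\si\phi_\si\Big).
\]
By (\ref{eqstar}) and (\ref{eqla}), on $\An(L-2\la)$ the function $x_1$ is a unimodular constant times $\z^me^\psi$, with $|\psi|\le\frac1{10}$. This gives (\ref{eqx1}).

By Cauchy's estimate, $|\psi'|\le m/10$ on $\An(L-3\la)$, so there $\log|x_1|$ has positive derivative along every ray. Let $R_1=e^{m(L-4\la)}$. The part of $\An(L-3\la)$ where $1/R_1<|x_1|<R_1$ is then a relatively compact annulus, bounded by two level curves and free of critical points. Inside the inner curve $|x_1|\le1/R_1$, by the maximum principle. So $(x_1,x)$ is collared, as claimed, on the domain inside the outer curve.

The substitution $(x,y)\mapsto(x_1,x)$ is biholomorphic over a disk, so it changes neither the local rings of the curve nor $g$.
\ep

\begin{theorem}\label{thmred}
There is an absolute constant $w_0$ with the following property. Let $h$ be collared, of width at least $w_0$ and arithmetic genus $g$. Then finitely many substitutions
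\[
(x,y)\ \mapsto\ \big((y-c(x))e^{-Q(x)},\ x\big),
\]
with $c$ and $Q$ holomorphic on disks, turn $h$ into a collared map of degree at most $\max(1,4g)$, on a domain that contains the core of $h$.
\end{theorem}
\bp
As long as $N>\max(1,4g)$ and $L>5L_0$, apply Lemma~\ref{lemstep} with the smallest $\la$ provided by Lemma~\ref{lemmargin}. By Corollary~\ref{cordiv} the new degree $m$ is at most $N/2$, so (\ref{eqla}) holds if $C_1$ and $L_0$ are large.

At most one step has $N<8g$. The new degrees are positive integers, each at most half the one before. So the total decrease in $L$ is at most
\[
\Lambda=4L_0+4C_1\sum_{j\ge0}2^{-j/10}.
\]
Take $w_0=2(\Lambda+6L_0)$.
\ep

\section{Obstructions}\label{secobs}

Let $X$ be a compact Riemann surface, let $p\in X$, and let $\{a_i,b_i\}$ be finitely many disjoint pairs of points of $X\setminus\{p\}$, possibly none. Let $g$ be the genus of $X$ plus the number of pairs. For a domain $S$ containing the pairs, let
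\[
A(S)=\{f\in O(S):f(a_i)=f(b_i)\text{ for all }i\}.
\]
A holization of $A(S)$ in $\C^2$ is an immersion that identifies exactly these pairs, with distinct tangents at each crossing.

\begin{theorem}\label{thmobs}
Let $g\ge1$. Suppose that every compact subset of $X\setminus\{p\}$ lies in the core of a collared holization of $A(S)$, of width at least $w_0$, for some domain $S\subset X\setminus\{p\}$. Then one of the following holds.

\noindent (i) $A(X\setminus\{p\})$ is holized by two meromorphic functions on $X$ with poles only at $p$.

\noindent (ii) There is a holomorphic map of degree at least $2$ from $X$ onto a surface of positive genus that is totally ramified at $p$.
\end{theorem}
\bp
(a) {\em Passing to a limit.} Let $N$ be the least integer such that every compact subset of $X\setminus\{p\}$ lies in a domain that has a holization whose first coordinate is a proper map onto a disk, of degree at most $N$. By Theorem~\ref{thmred}, $N\le4g$, and $N\ge2$ since $g\ge1$. Take such holizations $(x_j,y_j)$ on domains exhausting $X\setminus\{p\}$. By an affine change, make $x_j$ vanish at the center of a fixed closed coordinate disk, and have maximum modulus $1$ on that disk.

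Pass to a subsequence along which the zeroes of $x_j$ and of $x_j-1$ converge in $X$. By Montel's theorem and the maximum principle, a further subsequence converges on $X\setminus\{p\}$ to a non-constant function $x$. It takes no value more than $N$ times, so it has a pole at $p$, of some order $N'\le N$.

Choose $R_0$ larger than the moduli of the critical values of $x$ and of its values at the pairs. If $R_j\to\infty$ slowly enough, then suitable restrictions of $(x_j,y_j)$ are collared, of degree $N'$ and arithmetic genus $g$, with collars $\{R_0<|x_j|<R_j\}$, and their domains exhaust $X\setminus\{p\}$. Hence $N'=N$.

By Corollary~\ref{cordiv} we may assume that $m$ is the same for all $j$, and $N\nmid m$. Apply Lemma~\ref{lemstep} with $\la=L_0+\log m$. This produces holizations of degree $m$ on exhausting domains, so $m>N$ by minimality. Replace $y_j$ by a suitable constant multiple of the new coordinate. By (\ref{eqx1}) and the maximum principle, a subsequence of the holizations $h_j=(x_j,y_j)$ then converges to a map $h=(x,y)$, where $y$ has a pole of order exactly $m$ at $p$.

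The image of $h$ is an affine algebraic curve $\Gamma$. Let $\pi:X\to Z$ be the induced map to its compact desingularization, and let $d$ be the degree of $\pi$. As $p$ is the only pole of $x$, the map $\pi$ is totally ramified there. On $Z$, the coordinates have poles of orders $N/d$ and $m/d$, neither of which divides the other. The Abhyankar--Moh--Suzuki theorem \cite{abm75,su74} says that if two non-constant polynomials embed $\C$ in $\C^2$, then the degree of one divides the degree of the other. So if $\Gamma$ is smooth, $Z$ has positive genus.

\medskip
(b) {\em Every branch of $\Gamma$ is smooth.} Suppose that the branch parametrized by $h$ near a point $P$ is singular. Choose affine coordinates $(u,v)$ centered at $h(P)$, with the $u$-axis tangent to the branch. In a suitable local coordinate $z$ at $P$,
\[
u\circ h=z^n,\qquad v\circ h=\sum_{i>n}v_iz^i .
\]
As the branch is not a graph, there is a least $\beta$, not divisible by $n$, with $v_\beta\ne0$. Subtracting from $v\circ h$ its mean over the fibers of $u\circ h$ leaves a function with winding number $\beta$ on small circles.

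For large $j$, the map $(u,v)\circ h_j$ therefore restricts to an embedding of a small disk around $P$ that is collared, of degree $n$ and width $2L_0$, and has $m_1=\beta$. Its arithmetic genus is $0$, so $\beta$ divides $n$ by Corollary~\ref{cordiv}. This is impossible, as $\beta>n$.

\medskip
(c) {\em Crossings.} Suppose $h(P)=h(P')$ and $\pi(P)\ne\pi(P')$. Then $h(z)-h(z')$ has an isolated zero at $(P,P')$. Its multiplicity is the product of the local degrees of $\pi$ at $P$ and $P'$ and the intersection number of the two branches. For large $j$, the map $h_j(z)-h_j(z')$ has the same number of zeroes nearby. But its only zeroes off the diagonal are simple ones, at the given pairs. So $\{P,P'\}$ is one of these pairs, $\pi$ is unramified at $P$ and $P'$, and the branches are transverse. This applies to every $P'$ in the same fiber of $\pi$, and $P$ belongs to only one pair. Hence $d=1$.

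If $d>1$, it follows that $\Gamma$ is smooth, and (ii) holds. If $d=1$, then $h$ is an immersion by (b). It identifies the given pairs because each $h_j$ does, and so (i) holds.
\ep

In case (i), let $F$ be the equation of $\Gamma$. The form $dx/(F_v\circ h)$ is meromorphic on $X$, with divisor
\begin{equation}\label{eqdiv}
(2g-2)\,p-\sum_i(a_i+b_i),
\end{equation}
and it has opposite residues at $a_i$ and $b_i$ \cite[Ch.~IV]{se88}.

\begin{cor}\label{corsurf}
Let $X$ be a compact Riemann surface of genus at least $2$. For all but finitely many $p\in X$ there is a compact set $K\subset X\setminus\{p\}$ such that no domain in $X\setminus\{p\}$ has a collared embedding in $\C^2$ of width at least $w_0$ whose core contains $K$.
\end{cor}
\bp
Apply Theorem~\ref{thmobs} with no pairs. In case (i), $p$ is a Weierstrass point by (\ref{eqdiv}). In case (ii), the map has degree at most $2g-1$ by the Riemann--Hurwitz formula. Up to isomorphism of the target, $X$ has only finitely many maps of bounded degree onto surfaces of positive genus \cite{ka86}, and each has finitely many ramification points.
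\ep

\begin{cor}\label{corpetal}
Let $\rho_0=\frac12e^{-w_0}$. If $a_1+b_1\ne a_2+b_2$ and $t$ is small, then the algebra $A_t$ of Example~\ref{ex1} is not holized by any pair $(B,y)$ in which $B$ is a finite Blaschke product with all its zeroes in $\{|z|\le\rho_0\}$.
\end{cor}
\bp
Let $B$ have degree $N$. On $\{|z|\le\rho_0\}$ we have $|B|\le(2\rho_0)^N$. This disk contains all the critical points of $B$ in $\D$, since they lie in the hyperbolic convex hull of the zeroes \cite{wa50}. So $\{(2\rho_0)^N<|B|<1\}$ is an unbranched cover of an annulus, and it is connected because $\T$ is. For small $t$, a holization $(B,y)$ is therefore collared, of width $w_0$, and its core contains $\{|z|\le\rho_0\}$.

Suppose such holizations exist for a sequence $t\to0$. After rescaling by $1/t$, Theorem~\ref{thmobs} applies to the sphere, with $p=\infty$. Case (ii) cannot occur. So by (\ref{eqdiv}) the form
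\[
\frac{dz}{(z-a_1)(z-b_1)(z-a_2)(z-b_2)}
\]
has opposite residues at $a_1$ and $b_1$. This says that $(a_1-a_2)(a_1-b_2)=(b_1-a_2)(b_1-b_2)$, which is equivalent to $a_1+b_1=a_2+b_2$.
\ep

\section{Cusps}\label{seccusp}

A {\em cusp algebra} is a proper unital subalgebra of $O(\D)$ that contains $z^kO(\D)$ for some $k$. It has {\em one Puiseux pair} if its local ring at $0$ is $\C\{u,v\}$, for germs $u$ and $v$ whose orders of vanishing are coprime.

\begin{theorem}\label{thmcusp}
Every cusp algebra with one Puiseux pair is holized by a pair of entire functions.
\end{theorem}
\bp
Let $u$ and $v$ have orders $m$ and $n$, and choose integers $a,b$ with $mb-na=1$. Put $s=u^bv^{-a}$ and $t=v^mu^{-n}$. Then $s$ has a simple zero at $0$, the germ $t$ is a unit, and $(u,v)=(s^mt^a,s^nt^b)$.

Since $e^z-1$ is a local coordinate, there is a polynomial $P$ such that $\tilde s=ze^{P(e^z)}$ agrees with $s$ to any prescribed order. Since $\tilde s$ is a local coordinate, there is then a polynomial $Q$ such that $\tilde t=e^{z+Q(\tilde s)}$ agrees with $t$ to that order. From $(\tilde s,\tilde t)$ one recovers first $e^z$, and then $z$, holomorphically.

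Let $h=(\tilde s^m\tilde t^a,\tilde s^n\tilde t^b)$. The monomial map is an automorphism of $(\C\setminus\{0\})^2$, and $\tilde s$ vanishes only at $0$. So $h$ is one-to-one on $\C$, and non-singular off $0$. If the order of agreement is high enough, the components of $h$ differ from $u$ and $v$ by multiples of $z^{2k}$. These lie in the square of the maximal ideal of $\C\{u,v\}$, so the components of $h$ generate the same local ring. Hence $h|_\D$ holizes the algebra.
\ep

\section{Conclusion}

We have shown that a collar of fixed conformal width can take the place of the point at infinity in the Abhyankar--Moh theory. If the curves in Examples~\ref{ex1} and \ref{ex2} can always be realized in $\C^2$, it must be by maps that have no wide collar near the boundary, in any system of holomorphic coordinates on $\C^2$.

Our estimates need $w$ to be large. It would be of interest to remove this restriction, since the zeroes in Corollary~\ref{corpetal} could then be allowed in any fixed compact subset of $\D$.

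\begin{question}
Does Theorem~\ref{thmred} hold for every width $w>0$, with a bound on the degree that depends only on $g$ and $w$?
\end{question}

The main problem is whether the collar can be dispensed with. A positive answer to the next question would disprove the Forster--Bell--Narasimhan conjecture, and would give a locally planar petal that cannot be holized by two functions.

\begin{question}
Suppose that $A(S)$ can be holized in $\C^2$ for a sequence of domains $S$ exhausting $X\setminus\{p\}$. Must (i) or (ii) of Theorem~\ref{thmobs} hold?
\end{question}

\end{document}
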